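# A short proof that the strong Ramsey game for $K_6\setminus K_4$ on two boards is a draw

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Hartarsky and Tiba proved that the strong Ramsey game with target $K_6\setminus K_4$, played on two disjoint infinite complete graphs, is a draw. Their strategy is a case tree with 23 end-cases. We give a self-contained proof consisting of a fixed six-move opening and two cases. The same method gives a short proof of their theorem on 4-uniform hypergraphs.

## 1. Introduction

In the strong Ramsey game $\mathcal R(K,H)$, Red and Blue alternately claim free edges of $K$, with Red moving first. The first player to claim a copy of $H$ wins. A play in which this never happens is drawn. The game *is a draw* if each player has a strategy that avoids losing.

The *book* $B_k$ consists of an edge $ab$, called its *spine*, and $k$ further vertices, called its *pages*, each joined to both $a$ and $b$. Thus $B_4=K_6\setminus K_4$, which has nine edges.

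**Theorem 1** (David, Hartarsky and Tiba [4]). *The game $\mathcal R(K_\omega\sqcup K_\omega,B_4)$ is a draw. In $\mathcal R(K_n\sqcup K_n,B_4)$, Red cannot force a win in fewer than $2n-O(1)$ total moves.*

**Previous work.** Hefetz, Kusch, Narins, Pokrovskiy, Requilé and Sarid [5] found a 5-uniform target for which the game on the infinite complete 5-uniform hypergraph is a draw. David, Hartarsky and Tiba then proved Theorem 1 and a 4-uniform analogue. Their proof of Theorem 1 has 23 end-cases. Of these, 21 must be checked against the hypotheses of an endgame lemma, and two need separate arguments. I know of no other proof.

Later work concerns other games. Ai, Gao, Xu and Yan [1] gave a concise two-board argument for a family of bipartite targets. Bowler and Ortmüller proved that the 3-uniform analogue of the $B_4$ game is a draw [2], and that Red wins $\mathcal R(K_\omega,B_3)$ [3].

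**What is new.** The contribution is a simpler strategy and proof. The case tree in [4] is designed to keep Red from obtaining a threat on the board where Blue is building. We allow such a threat. Blue plays the same six opening moves, up to symmetry, whatever Red does, and then inspects two edges.

- If both are red, Red has wasted a move and never obtains a threat.
- If one is free, Blue completes $B_3$ within three moves. Red then has so few edges that a pairing stops any threat, on either board.

The general plan of building, blocking and then threatening forever comes from [5] and [4]. The opening position occurs in [4] and [3]. The repeated offer of a page in Case 1 and the pairing in Case 2 are used in [4]. Lemma 2 and the count $7+4>10$ have direct counterparts in [2, Lemma 3.2 and Corollary 3.3]. No result from these papers is assumed.

## 2. Threats and heavy vertices

It suffices to give Blue a strategy that avoids losing. Red can then use it too: he imagines that Blue has moved first, and whenever she really claims the imagined edge, he imagines another.

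A copy of $B_4$ is *open* if it has no blue edge. A *threat* is an open copy with at least eight red edges. If there is no threat, Red has not won and cannot win with his next move.

A path is *short* if it has one or two edges. Distinct short paths with the same ends are edge-disjoint. A vertex $a$ is *heavy* if there are four short red paths from $a$ to some vertex $b$ such that $ab$ is not blue. Otherwise $a$ is *light*. Blue's moves create neither threats nor heavy vertices.

We use three observations.

**(A)** *An open copy containing an edge $yz$ contains no common blue neighbour of $y$ and $z$.* Indeed, $y$ or $z$ is on the spine, and so is adjacent in the copy to all its other vertices.

**(B)** *Both spine vertices of a threat are heavy. Hence every edge of a threat has a heavy end.* Indeed, $B_4$ consists of five short paths between its spine vertices, and in a threat at least four of them are red.

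**(C)** *The four paths that make $a$ heavy contain no blue neighbour of $a$ and no vertex of red degree 1.* This is immediate from the definition. In particular, a heavy vertex has four red neighbours, each of red degree at least 2.

Let $e_0$ be Red's first edge. The *first board* is the copy of $K_\omega$ containing $e_0$, and the *second board* is the other copy. A vertex is *fresh* if it is on the second board and lies on no claimed edge.

**Lemma 2.** *Suppose that Blue is to move and has a $B_3$ with spine $st$, that $t$ is light, and that there is no threat. Then Blue can avoid losing.*

*Proof.* Blue claims $sf$ with $f$ fresh. Red cannot win at once, so he must claim $tf$, or else Blue claims it and wins. Now $f$ has red degree 1, so by (C) no vertex has become heavy. Both ends of $tf$ are light, so by (B) no threat contains it. The hypotheses therefore hold again, and Blue repeats. ∎

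## 3. Proof of Theorem 1

### The opening

Blue claims three edges from a vertex $u$ of the second board, each to a vertex that is fresh at the time. Red has only one move after the third leaf is chosen, so Blue can join that leaf to one of the first two. She now has a triangle through $u$ and one further edge $ux$.

Next she claims $uq$ with $q$ fresh. For the same reason, she can then join $q$ to one of the other two vertices of the triangle. Call that vertex $v$ and the remaining one $p$. Her six edges are
$$uv,\quad up,\ vp,\quad uq,\ vq,\quad ux.$$
They form a $B_2$ with spine $uv$, together with the edge $ux$.

After his reply, Red has seven edges, including $e_0$. Blue now inspects $vx$ and $pq$.

### Case 1: both $vx$ and $pq$ are red

Let $S$ be the set of the four red edges other than $e_0$, $vx$ and $pq$. A red cycle through $v$ has at least two edges with exactly one end in $\{v,x\}$, and these belong to $S$. A red cycle through $u$ that avoids $v,x,p,q$ uses at least three other edges of $S$. Since $|S|=4$, two such cycles cannot both exist. We can therefore write $\{u,v\}=\{s,t\}$ so that, at the end of the opening,
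$$\text{every red cycle through $t$ contains a blue neighbour of $t$.}\tag{1}$$

Blue claims $sf$ with $f$ fresh, and repeats this as long as Red replies with $tf$. Call these replies *answers*. If Red plays anything else, Blue claims $tf$, completing a $B_3$, and Red moves once more. Thus, besides the answers, Red gains at most two *extra* edges in this phase.

*The vertex $t$ stays light.* Otherwise, two of its four paths avoid the extra edges. They form a red cycle through $t$, which by (C) contains no blue neighbour of $t$. Once the extra edges are removed, the answers are pendant edges of the red graph, so the cycle contains no answer either. It was therefore present at the end of the opening, contrary to (1).

*There is never a threat.* Each vertex $f$ has red degree at most 3 and so is light. By (B), no threat contains an answer. An open copy contains at most one of $e_0$, $vx$ and $pq$: the edge $e_0$ is on the other board, and by (A) an open copy containing $pq$ avoids $v$. A threat would thus have at most $1+|S|+2=7$ red edges, which is impossible.

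If Red answers forever, he does not win. Otherwise Lemma 2 applies at the end of the phase.

### Case 2: $vx$ or $pq$ is free

**Building $B_3$.** Blue completes a $B_3$ as follows.

1. If $vx$ is free, she claims it.
2. Otherwise $vx$ is red and $pq$ is free. She claims $vy$ with $y$ fresh. If Red does not reply with $uy$, she claims $uy$.
3. If Red does reply with $uy$, she claims $pq$ and then one of $py$ and $qy$, say $py$. This gives a book with spine $vp$ and pages $u,q,y$.

After his next move, Red has 8, 9 or 10 edges, respectively. The edge $e_0$ lies on the first board, while $vx$ and $uy$ lie on the second. So each board carries at most eight red edges, except that in line 3 the second board may carry nine.

In line 3, the vertex $u$ is a common blue neighbour of $v$ and $x$. By (A), no open copy contains both of the red edges $vx$ and $uy$. So Red has not won in any of the three lines.

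Some spine vertex $t$ of Blue's $B_3$ is light. Indeed, if one spine vertex is heavy, its four paths have at least seven edges, and by (C) they avoid the other spine vertex. If that vertex were also heavy, Red would have at least $7+4>10$ edges.

If there is no threat, Lemma 2 applies.

**Blocking a threat.** Suppose there is a threat $T$, with spine $ab$. It has exactly eight red edges. The board containing $T$ carries at most one further red edge $g$, and the other board carries at most two red edges.

If $g$ exists, we are in line 3, one of $vx,uy$ lies in $T$, and the other is $g$. It follows that
$$g\text{ has an end }z\text{ outside }T\text{ such that }az\text{ or }bz\text{ is blue.}\tag{2}$$
To see this, take $z=u$ if $vx$ lies in $T$, and $z=v$ if $uy$ lies in $T$. In either case $z$ is a common blue neighbour of the ends of an edge of $T$. One of those ends is $a$ or $b$, and $z$ is outside $T$ by (A).

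Blue claims the free edge of $T$. For each $w\ne a,b$ on that board, call $aw$ and $bw$ *partners*. As long as Red claims an edge whose partner is free, Blue claims the partner. Let $h$ be Red's first move of any other kind, if he makes one. The following two statements cover the play up to and including $h$.

*Only $a$ and $b$ can be heavy.* The other board carries at most three red edges. On the board of $T$, the red edges at a vertex $c\ne a,b$ are among $ca,cb,g,h$. If $c$ is heavy, these must be four distinct red edges at $c$. Then $c\ne z$ by (2), so $g=cz$ and $h$ avoids $z$. Also by (2), neither $T$ nor any of the paired moves touches $z$. So $z$ has red degree 1, contrary to (C).

*Red does not win, and after $h$ there is no threat.* By (B), only copies with spine $ab$ matter. If the free edge of $T$ was $ab$, none of these copies is open. Otherwise, after each of Blue's moves, $a$ and $b$ have exactly three common red neighbours, and every other red edge $aw$ or $bw$ has a blue partner. (If $g$ is such an edge, this follows from (2).) So Red cannot complete a fourth page in one move. He can make a threat only by claiming an edge whose partner is free, and $h$ is not such a move.

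If $h$ is never played, Red never wins. Otherwise consider the position after $h$. The vertices $a$ and $b$ were already heavy when $t$ was chosen, so $t\ne a,b$. Hence $t$ is still light, and Lemma 2 applies.

This proves that $\mathcal R(K_\omega\sqcup K_\omega,B_4)$ is a draw.

### Finite boards

Apart from a bounded number of moves, every play above consists of consecutive pairs of moves of the form $sf,tf$ or $aw,bw$. Each pair uses at most one new vertex. After $m$ moves, therefore, at most $m/2+O(1)$ vertices have been used. On $K_n\sqcup K_n$, Blue can thus follow the strategy for $2n-O(1)$ total moves without running out of fresh vertices. ∎

## 4. The 4-uniform theorem

The proof of Theorem 1 is complete. We add that the same method gives the second result of [4]. Let $B_4^{(4)}$ be obtained by adding the same two new vertices to every edge of $B_4$.

**Theorem 3** ([4]). *The game $\mathcal R(K_\omega^{(4)},B_4^{(4)})$ is a draw.*

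*Proof.* Write $A+z$ for $A\cup\{z\}$. For triples $A,B$ with $|A\cap B|=2$, a *short path* from $A$ to $B$ is either the edge $A\cup B$ or a pair of edges $A+z$, $B+z$ with $z\notin A\cup B$. A copy of the target consists of $A\cup B$ and four other short paths between its *spine triples* $A$ and $B$.

Define threats as before. Call a triple $A$ *heavy* if there are four short red paths from $A$ to some $B$ with $A\cup B$ not blue. These paths contain no vertex of red degree 1. A heavy triple lies in at least four red edges, and the spine triples of a threat are heavy. Hence Lemma 2 holds, with the same proof, for spine triples in place of spine vertices. *Fresh* now means lying on no claimed edge.

**Opening** (as in [4]). After Red's first edge $e_0$, Blue claims an edge on four fresh vertices. Red's reply misses one of them, say $X$. Write Blue's edge as $XYab$. She claims $XYbc$ with $c$ fresh, and then one of $XYac$ and $Xbac$. By the symmetry between $Y$ and $b$, assume it is $XYac$. She then claims $XYaq$ with $q$ fresh, and one of $XYbq$ and $XYcq$.

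She now has a two-page book whose spine triples, say $U=XYu$ and $V=XYv$, are disjoint from $e_0$. Red has $e_0$ and five replies, not all containing $X$.

Call a triple $A$ *exposed* if, at this moment, there are two short red paths from $A$ to some $B$ with $A\cup B$ not blue. If $U$ is exposed, these paths supply three replies avoiding $v$, since $U+v$ is blue. Two of them contain $U$, and the third contains two vertices of $U$. The symmetric statement holds for $V$.

If both $U$ and $V$ were exposed, the two third edges would coincide, because there are only five replies. This common edge avoids $u$, so it contains $X$ and $Y$. Then all five replies contain $X$, a contradiction. We may therefore assume that $V$ is not exposed.

**Third page.** Blue claims $U+f$, with $f$ fresh, as long as Red answers with $V+f$. If he plays anything else, she claims $V+f$ and he moves once more.

As in Case 1, if $V$ became heavy, two of its paths would avoid the two extra edges and hence also the answers. Then $V$ would have been exposed. So $V$ stays light. Each $f$ has red degree at most 3, so no threat contains an answer. Red has at most eight other edges, and thus does not win in this phase. If the phase ends with no threat, Lemma 2 applies.

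**Blocking.** Otherwise the threat contains all eight other edges, including $e_0$. Its spine triples $A,B$ therefore satisfy $A\cap B\subset e_0$. Blue claims its free edge and pairs $A+w$ with $B+w$, as in Case 2, until Red makes some other move $h$.

Before $h$, every red edge contains $A$, contains $B$, or is an answer. A triple inside an answer avoids $e_0$, so it lies in no edge containing $A$ or $B$. Hence every triple other than $A,B,V$ lies in at most two red edges before $h$, and in at most three after it. Moreover, $V$ shares at most one vertex with each of $A$ and $B$, so no short path joins it to either.

Thus only $A$ and $B$ can be heavy. As in Case 2, the pairing prevents Red from winning and leaves no threat after $h$. Since $V$ is light, Lemma 2 then applies. ∎

## References

[1] J. Ai, J. Gao, Z. Xu and X. Yan, *Strong Ramsey game on two boards*, arXiv:2501.06830 (2025).

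[2] N. Bowler and H. Ortmüller, *Drawing strategies in Strong Ramsey games for 3-uniform hypergraphs*, arXiv:2512.16722 (2025).

[3] N. Bowler and H. Ortmüller, *$\mathcal R(K_{\aleph_0},\hat K_{2,3})$ is a win for Player 1*, arXiv:2512.03664 (2025).

[4] S. David, I. Hartarsky and M. Tiba, *Strong Ramsey games in unbounded time*, European J. Combin. 86 (2020), 103096; arXiv:1710.09955.

[5] D. Hefetz, C. Kusch, L. Narins, A. Pokrovskiy, C. Requilé and A. Sarid, *Strong Ramsey games: drawing on an infinite board*, J. Combin. Theory Ser. A 150 (2017), 248–266.
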